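\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\ab}{\bar a}
\newcommand{\vb}{\bar v}
\newcommand{\ex}[1]{\langle{#1}\rangle}

\begin{document}

\title{Nonperturbative renormalization in 3PI resummations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A momentum dependent resummation can be made renormalizable, order by
  order, by switching it off at large momenta. We show that in the six
  dimensional cubic scalar model this modification is unnecessary if the
  vertex is resummed together with the propagator, and we replace the
  order by order argument by an existence proof. For every truncation of
  the 3PI effective action at three or more loops, and for small coupling
  $g$, the unmodified imaginary time equations at zero field have a
  solution which converges when the cutoff is removed. One wave function,
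  one mass and one coupling counterterm are enough. They are fixed at zero
  temperature and work up to temperatures of order $m/g$. The limit is
  asymptotically free, with inverse propagator $\sim p^2(\ln p)^{-1/9}$
  and vertex $\sim(\ln p)^{-2/3}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The loop expansion of a hot field theory contains powers of the ratio of
the thermal self energy to the squared mass, and these have to be summed
when the ratio is not small \cite{DolanJackiw}. If the momentum dependence
of the self energy matters, a natural tool is the two particle irreducible
(2PI) effective action \cite{CJT}. Its $n$PI generalizations determine the
vertices self-consistently as well \cite{DeDominicis,Berges}.

These methods mix all orders of perturbation theory, so their ultraviolet
(UV) behavior has to be examined anew. For the 2PI action it is understood
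how the divergences of the generated diagrams are absorbed into temperature
independent counterterms \cite{HeesKnoll,BIR,BBRS}, and the procedure can
be formulated with flow equations \cite{BPR}. A general method was given by
Jakov\'ac \cite{Jakovac}. He regards a resummation as a renormalization
scheme with momentum dependent parameters, and argues that the usual zero
temperature counterterms suffice if these parameters approach constants
like a power of the momentum. Self-consistent propagators contain
logarithms and violate this condition. The resummation is therefore changed
above a matching scale, where it goes over into ordinary perturbation
theory. His example is the 2PI resummation of the six dimensional $\Phi^3$
model.

Less is known when a vertex is resummed. Renormalization of the $n$PI
actions with $n\ge3$ in four dimensions was described as an open problem in
\cite{BrownWhittingham}. A flow equation method for the 4PI action of the
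$\Phi^4$ model was proposed and tested numerically in \cite{Carrington}.
Recently Ferreira and Papavassiliou \cite{FP} carried out the
multiplicative renormalization of the quark sector of QCD, including its
three-loop 3PI truncation. They take the gauge sector as input, and the UV
decay of the Green's functions is one of their stated assumptions. Coupled
propagator and vertex equations of the six dimensional $\Phi^3$ model were
studied in \cite{CornwallMorris,BellonRusso}; see also \cite{Divergence}.

Cancellation of divergences does not yet imply that the resummed equations
have a solution at infinite cutoff. The closest existence theorems are those
of 't~Hooft \cite{tHooft} and Rivasseau \cite{Rivasseau} for massive,
asymptotically free planar theories in four dimensions, in the vacuum. The
idea that asymptotic freedom allows one to sum a restricted class of
diagrams completely is theirs, and 't~Hooft's construction already uses
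skeleton expansions. At finite temperature, Kopper, M\"uller and Reisz
\cite{KMR} proved with flow equations that the vacuum counterterms
renormalize each order of the loop expansion.

The question remains whether a momentum dependent resummation, kept intact
at all momenta, really has a continuum limit with the vacuum counterterms.
We prove that it does for the 3PI resummation of the six dimensional
$\Phi^3$ model, at every loop order $L\ge3$. There is no matching scale,
the result concerns solutions of the integral equations and not formal
series, and the UV behavior is derived instead of assumed. To our knowledge
this is the first such proof for an $n$PI resummation with a
self-consistent vertex in a just renormalizable theory. The precise
statement is the Theorem in Section \ref{sec:results}.

In Section \ref{sec:3PI} we write down the equations and show why the
vertex is needed. In Section \ref{sec:flow} we turn them into flow
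equations which contain no bare parameters. Section \ref{sec:vacuum} solves
these at zero temperature and removes the cutoff. Section
\ref{sec:thermal} treats finite temperature and collects the results, and
Section \ref{sec:conclusions} discusses their scope. The power counting
estimate is proved in the Appendix.

\section{3PI resummation in six dimensional $\Phi^3$ theory}
\label{sec:3PI}

\subsection{The equations}

The Euclidean Lagrangian is
\begin{equation}
  {\cal L}=\frac Z2(\partial\Phi)^2+\frac{m_0^2}2\Phi^2
  +\frac{g_0}6\Phi^3+h\Phi .
\end{equation}
We evaluate the effective action at $\ex\Phi=0$. This condition only fixes
the external source $h$, which will not appear again. The symbol $\int_k$
means $\int d^6k/(2\pi)^6$ at $T=0$, and
$T\sum_{k_0\in2\pi T\mathbb Z}\int d^5k/(2\pi)^5$ at $T>0$. The unknowns
are the two-point function $\Gamma(p)$ and the symmetric vertex
$V(p_1,p_2,p_3)$, where $\sum p_i=0$. Both are even under reversal of all
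momenta. We regularize by putting a cutoff on every line:
\begin{equation}
  \label{G}
  G(p)=\frac{\chi(|p|/\Lambda)}{\Gamma(p)} .
\end{equation}
Here $\chi$ is a fixed smooth function with values in $[0,1]$, equal to $1$
on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The renormalization conditions
are imposed at $T=0$:
\begin{equation}
  \label{rencond}
  \Gamma(0)=m^2,\qquad
  \frac{\partial\Gamma}{\partial p^2}(0)=1,\qquad V(0,0,0)=g .
\end{equation}
Until Section \ref{sec:results} we set $m=1$ and assume $\Lambda\ge1+T$. We
write $a=g^2/(4\pi)^3$.

By a \emph{skeleton} we mean a connected cubic vacuum graph with at least
four vertices, in which any two complementary sets of at least two vertices
each are joined by at least four lines. A skeleton has no self-loops or
multiple lines, and every cut contains at least three lines. The
interaction part of the 3PI effective action is \cite{DeDominicis,Berges}
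\begin{equation}
  \label{W}
  W[G,V]=-\frac{g_0}6\int G^3V+\frac1{12}\int G^3V^2
  -\sum_{H\in\cal H}c_H\,I_H[G,V],
\end{equation}
where $I_H$ is the integral of the graph $H$ with lines $G$ and vertices
$V$. In the $L$-loop truncation $\cal H$ consists of the skeletons with at
most $L$ loops, and $c_H=1/|\mathrm{Aut}\,H|$. We allow any finite set
$\cal H$ and any real weights, provided the tetrahedron is present with its
weight $1/24$.

Stationarity with respect to $V$ gives
\begin{equation}
  \label{Veq}
  V(p_1,p_2,p_3)=g_0+\sum_Hc_H\sum_{u\in H}\sum_{\pi\in S_3}
  I_{H-u}(p_{\pi1},p_{\pi2},p_{\pi3}),
\end{equation}
where $H-u$ is the graph with the vertex $u$ removed. The tetrahedron
contributes the triangle with coefficient one.

Fix $p$, and write $V$ for the function $k\mapsto V(p,k,-p-k)$. Put
$D(k)=G(k)G(p+k)$ and $\ex{F_1,F_2}=\int_kF_1F_2$. In each graph of
\eqref{Veq} the momentum $p$ enters at a neighbor $u'$ of $u$. Separating
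this vertex and its two lines we get
\begin{equation}
  \label{BS}
  V=g_0+KDV,\qquad
  K(k,l)=\frac12\sum_Hc_H\sum_{(u,u')}\sum I_{H-u-u'} .
\end{equation}
Here $(u,u')$ runs over ordered pairs of neighbors. The last sum is over
the four ways of assigning the incoming momenta $k,-p-k$ to the two lines
left by $u$, and $-l,p+l$ to those left by $u'$. Exchanging $u$ with $u'$
and reversing all momenta shows that $K(k,l)=K(l,k)$.

The self energy is
\begin{equation}
  \Sigma=2\frac{\delta W}{\delta G}
  =-g_0\ex{1,DV}+\tfrac12\ex{V,DV}-\tfrac12\ex{DV,KDV}.
\end{equation}
With \eqref{BS} this simplifies, and in every truncation the propagator
equation reads
\begin{equation}
  \label{Geq}
  \Gamma(p)=Zp^2+m_0^2+\Sigma(p),\qquad \Sigma=-\frac{g_0}2\ex{1,DV}.
\end{equation}
Equations \eqref{G}, \eqref{Veq} and \eqref{Geq} define the resummation.

The self energy has overlapping divergences, but its differences are
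simpler. Let $(G_1,V_1)$ and $(G_2,V_2)$ satisfy \eqref{BS} with the same
$g_0$. Substitute $g_0=V_2-K_2D_2V_2$ in $\Sigma_1$ and
$g_0=V_1-K_1D_1V_1$ in $\Sigma_2$. By the symmetry of $K$,
\begin{equation}
  \label{diff}
  \Sigma_1-\Sigma_2=-\tfrac12\ex{V_1V_2,D_1-D_2}
  -\tfrac12\ex{D_1V_1,(K_1-K_2)D_2V_2}.
\end{equation}
The bare coupling has disappeared. This way of treating overlapping
divergences goes back to Ward \cite{Ward}; see also
\cite{BakerLee,BellonRusso}. The importance of a symmetric kernel in 3PI
truncations is stressed in \cite{FP}.

\subsection{Limitation of the 2PI resummation}
\label{sec:2PI}

If $\cal H$ is empty, then $V=g_0=g$ and we have the unmodified form of the
2PI equation considered in \cite{Jakovac}. Its Landau pole, which is
mentioned there, can be made into an inequality. Take a rotationally
invariant $C^1$ solution at $T=0$ which obeys \eqref{rencond}, with
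$\Gamma>0$ for $|p|\le\Lambda$ and $Z\ge0$. Then
\begin{equation}
  \Gamma(p)-1=Zp^2+\frac{g^2}4\int_k[G(k+p)-G(k)]^2
  \le p^2\Bigl[Z+\frac{g^2}{24}\int_k(\nabla G)^2\Bigr].
\end{equation}
Equality holds to leading order at small $p$, so the last bracket equals
$1$. Hence $G\ge\chi/(1+p^2)$. Hardy's inequality in six dimensions,
$\int(\nabla G)^2\ge4\int G^2/k^2$, now gives
\begin{equation}
  1\ge\frac{g^2}6\int_k\frac{G^2}{k^2}
  \ge\frac a6\int_0^{\Lambda/2}\frac{k^3dk}{(1+k^2)^2}
  \ge\frac a6\Bigl(\ln\frac\Lambda2-\frac12\Bigr).
\end{equation}
So at fixed $g\neq0$ the cutoff cannot be removed in this class of
solutions. One has to modify the UV region, as in \cite{Jakovac}, or to
include the vertex. From now on $\cal H$ contains the tetrahedron.

\section{Reinterpreting the resummation as a flow}
\label{sec:flow}

\subsection{Flow equations}

As in \cite{BPR,Carrington} we introduce an auxiliary infrared cutoff. For
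$\kappa\ge1$ we replace \eqref{G} by
\begin{equation}
  G=\frac f\Gamma,\qquad
  f(k)=\chi(|k|/\Lambda)\Bigl[1-\chi\bigl(\sqrt{1+k^2}/\kappa\bigr)\Bigr].
\end{equation}
At $\kappa=1$ this is the original problem. For $\kappa\ge3\Lambda$ we have
$f=0$, and the solution is
\begin{equation}
  \label{initial}
  V=g_0,\qquad\Gamma=Zp^2+m_0^2 .
\end{equation}
A dot denotes the derivative with respect to $t=\ln\kappa$. Define
\begin{equation}
  \label{B}
  B_3=\sum_{H,u,\pi}c_H\dot I_{H-u},\qquad
  B_2=-\tfrac12\ex{V^2,\dot D}-\tfrac12\ex{DV,\dot KDV},\qquad
  \dot G=\frac{\dot f}\Gamma-\frac{f\dot\Gamma}{\Gamma^2}.
\end{equation}
The derivatives are distributed by the product rule, so every graph in
$B_3$ and $B_2$ has exactly one dotted line or vertex. The flow equations
are
\begin{equation}
  \label{flow}
  \dot V=B_3,\qquad\dot\Gamma=B_2 .
\end{equation}
A solution of \eqref{flow} and \eqref{initial} solves the 3PI equations at
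every $\kappa$. Indeed, the first flow equation integrates to \eqref{Veq}.
Then \eqref{diff} applies and gives $\dot\Sigma=B_2$, so the second one
integrates to \eqref{Geq}. All integrals run over compact regions, so these
steps are legitimate at finite $\Lambda$.

\subsection{Power counting}
\label{sec:pc}

The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of $g$,
$T$, $\Lambda$, $\kappa$ and the momenta. It may depend on $\chi$, on the
truncation, and on constants $C_0,C_1,C_2$ which will be fixed in this
order. After that $a(1+T)^2$ is chosen small.

For a line or a vertex, $P$ is the largest modulus of its momenta, and
$q=\kappa+P$. For a function $F$ of the independent momenta we use the
pointwise quantity
\begin{equation}
  |F|_\kappa=\sum_{|\alpha|\le3}\kappa^{|\alpha|}|\partial^\alpha F| ,
\end{equation}
which obeys $|F_1F_2|_\kappa\lesssim|F_1|_\kappa|F_2|_\kappa$. For
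$\kappa\le3\Lambda$ we have $|f|_\kappa+|\dot f|_\kappa\lesssim1$. On the
support of $f$ or $\dot f$ we have $1+k^2\gtrsim q^2$, and on that of
$\dot f$ also $|k|\le\kappa$.

The one-loop renormalization group \cite{MacfarlaneWoo} suggests the
reference functions
\begin{equation}
  \rho_\kappa=\bigl(1+\tfrac32a\ln\kappa\bigr)^{-1/9},\qquad
  \vb_\kappa=g\rho_\kappa^6,\qquad \ab_\kappa=a\rho_\kappa^9 .
\end{equation}
They decrease more slowly than any fixed power once $a$ is small:
\begin{equation}
  \label{slow}
  1\le\rho_\kappa/\rho_{\kappa'}\le(\kappa'/\kappa)^{a/6}
  \qquad(\kappa'\ge\kappa).
\end{equation}
We also need the weights
\begin{equation}
  \omega_3=\prod_{i=1}^3\Bigl(1+\frac{|p_i|}\kappa\Bigr)^{-4/5},\qquad
  \omega_2=\Bigl(1+\frac{|p|}\kappa\Bigr)^{-2/5},\qquad\ep=\frac15 .
\end{equation}
At least two of the $|p_i|$ are $\ge P/2$, so
$\omega_3\lesssim(\kappa/q)^{8/5}$.

The graphs in \eqref{B} have one \emph{marked} element, the dotted one.
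They are of two types.
\begin{itemize}
\item Vertex type: $H-u$, with any one of its lines or vertices marked.
\item Self energy type: the one-loop bubble with a marked line, or a
  skeleton with one line $uu'$ cut open. In the second case the mark is on
  a vertex other than $u,u'$, or on a line which ends on neither of them.
\end{itemize}
Suppose that the factors are bounded, up to constants, as follows, each
with its own $q$:
\begin{equation}
  \label{hyp}
  \begin{array}{lcc}
    &\text{line}&\text{vertex}\\[2pt]
    \text{unmarked:}&\rho_q^{-1}q^{-2}&\vb_q\\[2pt]
    \text{marked:}&\quad\rho_\kappa\rho_q^{-2}q^{-2}(\kappa/q)^{12/5}\quad
    &\vb_\kappa\omega_3 .
  \end{array}
\end{equation}
We prove in the Appendix that the integral of the product of these bounds,
for a graph with $\ell$ loops, is
\begin{equation}
  \label{pc}
  \lesssim\Bigl[\ab_\kappa\Bigl(1+\frac T\kappa\Bigr)\Bigr]^\ell\times
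  \begin{cases}\vb_\kappa\,\omega_3&\text{(vertex type)},\\
    \rho_\kappa\kappa^2\omega_2&\text{(self energy type)}.\end{cases}
\end{equation}
If the bound on one factor is multiplied by its $q^\ep$, then \eqref{pc} is
multiplied by the $q^\ep$ of the external momenta. At $T=0$, if \eqref{hyp}
holds for $|\cdot|_\kappa$, then so does \eqref{pc}, by the product rule
with a fixed routing of the external momenta.

Thus a marked graph reproduces the decay of a marked element with no loss,
even logarithmic. This is what allows an iteration to close.

\section{Renormalization of 3PI resummation}
\label{sec:vacuum}

In this section $T=0$. We solve \eqref{flow} as a fixed point problem for
the whole trajectory, with \eqref{rencond} built in.

\subsection{Running parameters}

A \emph{trajectory} is a pair $X=(w,\sigma)$ of rotationally invariant
functions $w(\kappa;p_1,p_2,p_3)$ and $\sigma(\kappa;p)$, with $w$
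symmetric. They vanish for $\kappa\ge3\Lambda$, and are continuous together
with their momentum derivatives up to third order. Let $b_v=w(\kappa;0)$,
and let $b_z$ be the coefficient of $p^2/\kappa^2$ in the Taylor expansion
of $\sigma$ at $p=0$. The set ${\cal X}_\Lambda$ consists of the
trajectories with
\begin{equation}
  \label{set}
  |w|_\kappa\le C_0\omega_3,\qquad|\sigma|_\kappa\le C_0\omega_2,\qquad
  |b_v+1|+|b_z+\tfrac16|\le C_1e_\kappa\quad(\kappa\le3\Lambda),
\end{equation}
where $e_\kappa=\ab_\kappa+1/\kappa+\kappa/\Lambda$. For large $C_0$ and
$C_1$ it is not empty. An example is
$w=-\chi(\kappa/\Lambda)\chi(\sum p_i^2/\kappa^2)$,
$\sigma=-\chi(\kappa/\Lambda)\chi(p^2/\kappa^2)\,p^2/(6\kappa^2)$.

A trajectory defines running parameters by
\begin{equation}
  \label{running}
  \dot v=a_\kappa b_vv,\qquad\dot z=a_\kappa b_zz,\qquad
  \dot M=a_\kappa z\kappa^2\sigma(\kappa;0),\qquad
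  a_\kappa=\frac{v^2}{(4\pi)^3z^3},
\end{equation}
with $v=g$ and $z=M=1$ at $\kappa=1$. These equations imply
\begin{equation}
  \label{beta}
  \frac d{dt}\frac1{a_\kappa}=3b_z-2b_v=\frac32+O(e_\kappa)
  \qquad(\kappa\le3\Lambda).
\end{equation}
Put $s_\kappa=1+\ln(a/\ab_\kappa)$. Then $\int_0^te\,dt'\lesssim s_\kappa$
and $\ab_\kappa s_\kappa\le a$. So \eqref{running} has a global solution,
with $a_\kappa=\ab_\kappa[1+O(\ab_\kappa s_\kappa)]$. Since
$\dot\rho=-\ab\rho/6$, it follows that
\begin{equation}
  \label{ratios}
  \Bigl|\frac d{dt}\ln\frac v\vb\Bigr|+\Bigl|\frac d{dt}\ln\frac z\rho\Bigr|
  \lesssim\ab_\kappa^2s_\kappa+\ab_\kappa e_\kappa .
\end{equation}
The integral of the right hand side up to $\kappa=3\Lambda$ is $O(a)$,
because $\dot\ab=-\frac32\ab^2$. Beyond $3\Lambda$ the parameters are
constant. Therefore
\begin{equation}
  \label{vz}
  v_\kappa=\vb_\kappa[1+O(a)],\qquad z_\kappa=\rho_\kappa[1+O(a)]
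  \qquad(\kappa\le5\Lambda).
\end{equation}

We define the bare parameters $g_0,Z,m_0^2$ to be the final values of
$v,z,M$. We define $V$ and $\Gamma$ by \eqref{initial} and
\begin{equation}
  \label{velocity}
  \dot V=a_\kappa v_\kappa w,\qquad
  \dot\Gamma=a_\kappa z_\kappa\kappa^2\sigma .
\end{equation}
Then $V(0)=v_\kappa$ and $\Gamma(p)=M_\kappa+z_\kappa p^2+O(p^3)$ at every
$\kappa$. In particular \eqref{rencond} holds at $\kappa=1$.

\subsection{Bounds on the propagator and the vertex}

Only $\kappa\le3\Lambda$ and $P\le2\Lambda$ are needed, since all graphs
vanish otherwise. Treating $q=\kappa+P$ as a fixed number, we have the
identities
\begin{equation}
  \label{rep}
  \begin{split}
  V&=v_q-\int_{\kappa'>q}dt'\,[\dot V-\dot v]
     -\int_{\kappa<\kappa'<q}dt'\,\dot V,\\
  \Gamma&=M_q+z_qp^2-\int_{\kappa'>q}dt'\,[\dot\Gamma-\dot M-\dot zp^2]
     -\int_{\kappa<\kappa'<q}dt'\,\dot\Gamma .
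  \end{split}
\end{equation}
The brackets are Taylor remainders. In $|\cdot|_\kappa$ they are
$\lesssim\ab_{\kappa'}\vb_{\kappa'}\,q/\kappa'$ and
$\lesssim\ab_{\kappa'}\rho_{\kappa'}\,q^3/\kappa'$, respectively. In the
last integrals we use
$|\dot V|_\kappa\lesssim\ab_{\kappa'}\vb_{\kappa'}(\kappa'/q)^{8/5}$ and
$|\dot\Gamma|_\kappa\lesssim\ab_{\kappa'}\rho_{\kappa'}\kappa'^2$. By
\eqref{slow} all four integrals are dominated by $\kappa'\sim q$, and so is
the integral which gives $M_q-1$. Thus
\begin{equation}
  \label{bg}
  |V-v_q|_\kappa\lesssim\ab_q\vb_q,\qquad
  |\Gamma-1-z_qp^2|_\kappa\lesssim\ab_q\rho_qq^2 .
\end{equation}
The constants here depend on $C_0$. They do not depend on $C_1$, because we
only used that $v/\vb$ and $z/\rho$ lie between $\frac12$ and $2$.

For small $a$ it follows that $|V|_\kappa\le2\vb_q$ and
$|\Gamma|_\kappa\lesssim\rho_qq^2$, and that $\Gamma\gtrsim\rho_qq^2$ on the
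supports of $f$ and $\dot f$. Hence $V$ and $G$ obey the unmarked bounds in
\eqref{hyp}, and $\dot f/\Gamma$ obeys the marked one. In these statements
the constants are independent of both $C_0$ and $C_1$. Finally, $\dot V$ and
$f\dot\Gamma/\Gamma^2$ obey the marked bounds with an extra factor
$C_0\ab_\kappa$.

\subsection{The iteration}

Given $X\in{\cal X}_\Lambda$, we evaluate \eqref{B} with the functions just
constructed and put
\begin{equation}
  X'=\Bigl(\frac{B_3}{a_\kappa v_\kappa},\
  \frac{B_2}{a_\kappa z_\kappa\kappa^2}\Bigr).
\end{equation}
This is again a trajectory. By \eqref{velocity}, $X'=X$ is equivalent to
the flow equations. We show that $X'\in{\cal X}_\Lambda$.

Apply \eqref{pc}. The one-loop graphs with the marked line $\dot f/\Gamma$
contribute at most $C_*\omega_3$ and $C_*\omega_2$ to $X'$, where $C_*$ is
independent of $C_0$ and $C_1$. Every other term has an extra factor
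$\ab_\kappa$. So the first two conditions in \eqref{set} are preserved if
$C_0\ge2C_*$ and $a$ is small.

For the third condition we need the same one-loop graphs at zero momentum,
up to errors $O(e_\kappa)$. We may assume that $\kappa$ is large and
$\kappa\le\Lambda/2$, since otherwise $e_\kappa\gtrsim1$. The factor
$\dot f$ confines the loop momentum to $\kappa/4\le|k|\le\kappa$. In this
region \eqref{bg} allows us to replace
\begin{equation}
  V\to v_\kappa,\qquad\Gamma\to z_\kappa k^2,\qquad
  f\to\theta=1-\chi(|k|/\kappa),
\end{equation}
with errors of relative size $O(\ab_\kappa+1/\kappa)$ in $|\cdot|_\kappa$.
After the replacement,
\begin{equation}
  \label{oneloop}
  B_3(0)=\frac{v^3}{z^3}\int_k\partial_t\frac{\theta^3}{k^6}=-a_\kappa v,
  \qquad
  \frac{\partial B_2}{\partial p^2}(0)=\frac{v^2}{24z^2}
  \int_k\partial_t\Bigl(\nabla\frac\theta{k^2}\Bigr)^2=-\frac{a_\kappa z}6 .
\end{equation}
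To evaluate the integrals, note that
$\int_k=(4\pi)^{-3}\int k^5dk$ on radial functions. The functions being
differentiated have the form $F(|k|/\kappa)/k^6$, with $F(0)=0$ and
$F(\infty)=1$ or $4$, and so the integrals are $-F(\infty)/(4\pi)^3$.

Hence $|b'_v+1|+|b'_z+\frac16|\lesssim e_\kappa$, with a constant which
depends on $C_0$ but not on $C_1$. We choose $C_1$ larger than this
constant. Then the iteration maps ${\cal X}_\Lambda$ into itself.

\subsection{Convergence and removal of the cutoff}
\label{sec:convergence}

We compare $X\in{\cal X}_\Lambda$ with $\tilde X\in{\cal X}_{\tilde\Lambda}$,
where $\Lambda\le\tilde\Lambda$, and denote differences by $\Delta$. Their
distance is
\begin{equation}
  d=d(X,\tilde X)=\sup_{\kappa,p}\ q^{-\ep}
  \max\Bigl(\frac{|\Delta w|_\kappa}{\omega_3},
  \frac{|\Delta\sigma|_\kappa}{\omega_2}\Bigr).
\end{equation}
The set ${\cal X}_\Lambda$ is complete in this metric, since its defining
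conditions survive locally uniform convergence.

We have $|\Delta b_v|+|\Delta b_z|\lesssim d\kappa^\ep$. Integrating the
first equality in \eqref{beta} gives
$|\Delta(1/a_\kappa)|\lesssim d\kappa^\ep$. Then \eqref{running} shows, for
$\kappa\le5\Lambda$, that the relative differences of $a_\kappa$,
$v_\kappa$ and $z_\kappa$ are $\lesssim ad\kappa^\ep$. It follows that, for
all $\kappa$,
\begin{equation}
  \label{dvel}
  |\Delta\dot V|_\kappa\lesssim dq^\ep\,\ab_\kappa\vb_\kappa\omega_3,\qquad
  |\Delta\dot\Gamma|_\kappa\lesssim dq^\ep\,\ab_\kappa\rho_\kappa\kappa^2
  \omega_2 .
\end{equation}
Here we wrote
$\Delta(a_\kappa vw)=\tilde a_\kappa\tilde v\Delta w+\Delta(a_\kappa v)w$,
whose last term vanishes for $\kappa\ge3\Lambda$, and similarly for
$\sigma$. Insert \eqref{dvel} in \eqref{rep}. The integrals still converge
because $\ep<1$, and for $\kappa\le3\Lambda$, $P\le2\Lambda$ we get
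\begin{equation}
  \label{dbg}
  |\Delta V|_\kappa\lesssim adq^\ep\,\vb_q,\qquad
  |\Delta\Gamma|_\kappa\lesssim adq^\ep\,\rho_qq^2 .
\end{equation}

Now we estimate $\tilde X'-X'$ in the same region by changing one factor at
a time. First we lower the cutoff on each line from $\tilde\Lambda$ to
$\Lambda$. The difference of the two cutoff functions vanishes for
$|k|\le\Lambda/2$, so it is $\lesssim(q/\Lambda)^\ep$ in $|\cdot|_\kappa$.
After this step all momenta are at most $2\Lambda$. Next we change the
lines, the vertices and the normalization of $X'$. By \eqref{dvel} and
\eqref{dbg} each such change costs a factor $adq^\ep$. We can therefore use
the version of \eqref{pc} with $q^\ep$.

Outside the region, $X'=0$ and $q>\Lambda$, and the bound \eqref{set} on
$\tilde X'$ suffices. Altogether
\begin{equation}
  \label{contraction}
  d(X',\tilde X')\lesssim a\,d(X,\tilde X)+\Lambda^{-\ep},
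\end{equation}
and the last term is absent if $\tilde\Lambda=\Lambda$.

So for small $a$ the iteration is a contraction, and it has a unique fixed
point $X_\Lambda\in{\cal X}_\Lambda$. At $\kappa=1$ this gives a solution of
the 3PI equations which obeys \eqref{rencond}. Applying
\eqref{contraction} to two fixed points we find
\begin{equation}
  \label{cauchy}
  d(X_\Lambda,X_{\tilde\Lambda})\lesssim\Lambda^{-\ep}.
\end{equation}
By \eqref{dbg}, $V$ and $\Gamma$ converge as $\Lambda\to\infty$, with
relative error $\lesssim a(q/\Lambda)^\ep$.

The limit obeys \eqref{bg} at all momenta, and \eqref{ratios} with
$e_\kappa=\ab_\kappa+1/\kappa$. The right hand side of \eqref{ratios} is
then integrable up to $t=\infty$. Hence $v_\kappa/\vb_\kappa$ and
$z_\kappa/\rho_\kappa$ tend to constants $\zeta_v,\zeta_z=1+O(a)$ as
$\kappa\to\infty$. Together with \eqref{bg} this determines the large
momentum behavior.

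\section{3PI scheme at finite temperature}
\label{sec:thermal}

\subsection{Thermal corrections}

We keep the bare parameters of the vacuum solution, and $V,\Gamma$ now
denote that solution. On Matsubara momenta we look for
\begin{equation}
  \label{thermalansatz}
  V_T=V-\int_{\kappa'>\kappa}dt'\,\ab_{\kappa'}\vb_{\kappa'}\,\delta w,
  \qquad
  \Gamma_T=\Gamma-\int_{\kappa'>\kappa}dt'\,
  \ab_{\kappa'}\rho_{\kappa'}\kappa'^2\,\delta\sigma .
\end{equation}
No subtraction is made here. The pair $Y=(\delta w,\delta\sigma)$ is
continuous and even, and $\delta w$ is symmetric. It belongs to the set
$\cal Y$ defined by
\begin{equation}
  \label{Yset}
  |\delta w|\le C_2\lambda_\kappa\omega_3,\qquad
  |\delta\sigma|\le C_2\lambda_\kappa\omega_2,\qquad
  \lambda_\kappa=\min\Bigl(\frac T\kappa,\frac{T^3}{\kappa^3}\Bigr).
\end{equation}
This set does not depend on $\Lambda$. In this subsection we display the
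dependence on $C_2$.

We have $\int_{\kappa'>\kappa}\lambda\,dt'\lesssim\lambda_\kappa$ and
$\int_{\kappa'>\kappa}\kappa'^2\lambda\,dt'\lesssim
\kappa^2(1+T/\kappa)\lambda_\kappa$. By \eqref{slow}, also
$\vb_{\kappa'}\omega_3(\kappa')\lesssim\vb_q$ for $\kappa'\ge\kappa$, and
$\rho_\kappa\kappa^2\lesssim\rho_qq^2$. Therefore
\begin{equation}
  \label{shift}
  \frac{|V_T-V|}{\vb_q}+\frac{|\Gamma_T-\Gamma|}{\rho_qq^2}
  \lesssim C_2\,a\Bigl(1+\frac T\kappa\Bigr)\lambda_\kappa
  \le C_2\,a(1+T)^2 .
\end{equation}
The right hand side is small, so the thermal lines and vertices obey the
unmarked bounds in \eqref{hyp}.

Let $B^T$ be \eqref{B} with Matsubara sums, and $B^0$ the vacuum
expression. We define the next iterate $Y'$ by
\begin{equation}
  \label{Ymap}
  \bigl(\ab\vb\,\delta w',\ \ab\rho\kappa^2\delta\sigma'\bigr)
  =\bigl(B^T[V_T,\Gamma_T]-B^T[V,\Gamma]\bigr)
  +\bigl(B^T[V,\Gamma]-B^0[V,\Gamma]\bigr).
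\end{equation}
Since $B^0[V,\Gamma]=(\dot V,\dot\Gamma)$, a fixed point solves the thermal
flow equations. It vanishes for $\kappa\ge3\Lambda$, so \eqref{initial}
holds with the \emph{same} $Z$, $m_0^2$ and $g_0$.

The second bracket in \eqref{Ymap} compares a sum with an integral, as in
\cite{KMR}. For $\kappa\le T$ we bound both by \eqref{pc}, which gives
$(1+T/\kappa)\omega\lesssim\lambda_\kappa\omega$ in the normalization of
$Y'$. Here $\omega$ stands for $\omega_3$ or $\omega_2$. For $\kappa\ge T$
we use Poisson summation. For a compactly supported $C^3$ function it gives
\begin{equation}
  \Bigl|T\sum_nF(2\pi Tn)-\int\frac{dk_0}{2\pi}F\Bigr|
  \lesssim T^3\int dk_0\,|F'''| .
\end{equation}
We apply this to one loop frequency at a time. The third derivative is
bounded by $\kappa^{-3}$ times the product of the bounds \eqref{hyp}. This
product changes by a bounded factor when a frequency is shifted by at most
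$2\pi T\le2\pi\kappa$. So the remaining sums are bounded by integrals, and
\eqref{pc} gives $(T/\kappa)^3\omega$. In both cases the second bracket
contributes at most $C\lambda_\kappa\omega$, with $C$ independent of $C_2$.

In the first bracket we change one factor at a time. Changing $V$ or
$\Gamma$ costs the middle expression of \eqref{shift}. Changing $\dot V$ or
$\dot\Gamma$ gives a marked element times $C_2a\lambda_\kappa$. The first
loop costs $1+T/\kappa$, and each further loop costs $a(1+T/\kappa)\le1$.
So this bracket contributes $\lesssim C_2a(1+T)^2\lambda_\kappa\omega$.
With $C_2=2C$ and $a(1+T)^2$ small, the iteration preserves $\cal Y$.

The set $\cal Y$ is complete in the metric
\begin{equation}
  d_T=\sup_{\kappa,p}\ \frac{(\kappa/q)^\ep}{\tilde\lambda_\kappa}
  \max\Bigl(\frac{|\Delta\delta w|}{\omega_3},
  \frac{|\Delta\delta\sigma|}{\omega_2}\Bigr),\qquad
  \tilde\lambda_\kappa=\min\Bigl(\frac T\kappa,
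  \frac{T^{5/2}}{\kappa^{5/2}}\Bigr).
\end{equation}
The derivation of \eqref{shift} applies to differences, with $C_2\lambda$
replaced by $d_T\tilde\lambda$. Indeed, $\tilde\lambda$ obeys the same
integral bounds as $\lambda$, and the decay of $\omega$ absorbs the factor
$(q/\kappa)^\ep$. The estimate of the first bracket, with the $q^\ep$
version of \eqref{pc}, then shows that the iteration contracts $d_T$ by a
factor $\lesssim a(1+T)^2$. Hence it has a unique fixed point $Y_\Lambda$.

To remove the cutoff, fix $Y$ and compare its images for $\Lambda$ and
$\tilde\Lambda\ge\Lambda$. We have two bounds on their difference. It is
$\lesssim\lambda_\kappa\omega$ because both images lie in $\cal Y$. It is
also $\lesssim(1+T/\kappa)(q/\Lambda)^\ep\omega$, by \eqref{cauchy} and the
argument leading to \eqref{contraction}. For $\kappa\le T$ we use the second
bound. For $\kappa\ge T$ we take the geometric mean with exponents $9/10$
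and $1/10$. In both cases the difference is
$\lesssim\tilde\lambda_\kappa(q/\kappa)^\ep(T/\Lambda)^{1/50}\omega$. By the
contraction property,
\begin{equation}
  \label{cauchyT}
  d_T(Y_\Lambda,Y_{\tilde\Lambda})\lesssim(T/\Lambda)^{1/50}.
\end{equation}
With \eqref{shift} for differences, this proves that $V_T$ and $\Gamma_T$
converge.

Finally, put $\kappa=1$ in \eqref{thermalansatz} and use
$\kappa'/(\kappa'+P)\le\max(1,\kappa'/T)\,T/(T+P)$ in the weights. This
gives
\begin{equation}
  \label{decay}
  |\Gamma_T-\Gamma|\lesssim g^2T^2\Bigl(\frac T{T+P}\Bigr)^{2/5},\qquad
  |V_T-V|\lesssim g^3T\Bigl(\frac T{T+P}\Bigr)^{8/5}.
\end{equation}

\subsection{Uniqueness}

Let $\kappa=1$ and $T\ge0$. Take two continuous solutions of the 3PI
equations with the same bare parameters, both satisfying
\begin{equation}
  \label{class}
  |V|\le2\vb_{1+P},\qquad\Gamma\ge\tfrac12\rho_{1+P}(1+p^2)
  \qquad(P\le2\Lambda).
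\end{equation}
Our solution satisfies \eqref{class}, by \eqref{vz}, \eqref{bg} and
\eqref{shift}. Let $N$ be the least number with
$|\Delta V|\le Ng\omega_3$ and $|\Delta\Gamma|\le N\omega_2$. It is finite,
because the differences vanish for $P>2\Lambda$.

Then $\Delta V$ and $\Delta G=-\chi\Delta\Gamma/(\Gamma_1\Gamma_2)$ obey the
marked bounds in \eqref{hyp}, multiplied by $N$. The difference of the two
equations \eqref{Veq} is a sum of marked graphs of vertex type. By
\eqref{diff}, $\Delta\Gamma$ is a sum of marked graphs of self energy type.
So \eqref{pc} gives $N\lesssim a(1+T)N$, and $N=0$.

\subsection{Results}
\label{sec:results}

We restore the mass and write
\begin{equation}
  \rho(P)=\Bigl[1+\frac{3g^2}{2(4\pi)^3}
  \ln\Bigl(1+\frac Pm\Bigr)\Bigr]^{-1/9}.
\end{equation}
Sections \ref{sec:vacuum} and \ref{sec:thermal} prove the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $\cal H$ be a finite set of
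skeletons with real weights, containing the tetrahedron with weight $1/24$.
There are constants $c,C>0$, depending only on the truncation and on
$\chi$, and bare parameters $Z,m_0^2,g_0$, which are independent of $T$,
with the following properties whenever $m,g>0$, $T\ge0$,
$g(1+T/m)\le c$ and $\Lambda\ge m+T$.}
\begin{enumerate}
\item \emph{Equations \eqref{G}, \eqref{Veq} and \eqref{Geq} have exactly
  one continuous solution with $|V|\le2g\rho(P)^6$ and
  $\Gamma\ge\frac12\rho(P)(m^2+p^2)$ for $P\le2\Lambda$. At $T=0$ it obeys
  the renormalization conditions \eqref{rencond}.}
\item \emph{The solution converges as $\Lambda\to\infty$. For
  $P\le2\Lambda$,}
  \begin{equation}
    \frac{|V^\Lambda-V^\infty|}{g\rho(P)^6},\quad
    \frac{|\Gamma^\Lambda-\Gamma^\infty|}{\rho(P)(m^2+p^2)}\ \le\
    C\Bigl(\frac{m+T+P}\Lambda\Bigr)^{1/50}.
  \end{equation}
\item \emph{The bare parameters obey $Z=\rho(\Lambda)[1+O(g^2)]$ and
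  $g_0=g\rho(\Lambda)^6[1+O(g^2)]$. There are temperature independent
  constants $\zeta_z,\zeta_v=1+O(g^2)$ such that, as $P\to\infty$,}
  \begin{equation}
    \Gamma^\infty\sim\zeta_z\,p^2\rho(P),\qquad
    V^\infty\sim\zeta_v\,g\rho(P)^6 ,
  \end{equation}
  \emph{uniformly in the ratios of the three momenta of the vertex.}
\item \emph{For $T>0$, uniformly in $\Lambda$,}
  \begin{equation}
    |\Gamma_T-\Gamma_{T=0}|\le Cg^2T^2\Bigl(\frac T{T+P}\Bigr)^{2/5},\qquad
    |V_T-V_{T=0}|\le Cg^3\frac Tm\Bigl(\frac T{T+P}\Bigr)^{8/5}.
  \end{equation}
\end{enumerate}

The theorem applies to the $L$-loop 3PI action for every $L\ge3$. Its
temperature range reaches $T\sim m/g$, where the parameter $g^2T^2/m^2$ of
the thermal series no longer tends to zero with $g$. The exponents $1/9$
and $2/3$ are those of the one-loop renormalization group, but here they
are properties of actual solutions. We have not tried to optimize the
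powers in statements 2 and 4.

\section{Conclusions}
\label{sec:conclusions}

In \cite{Jakovac} renormalizability is obtained by requiring that the
resummed parameters return to constants at large momenta. The solution
found here does not have this property: both $\Gamma/p^2$ and $V$ vanish at
infinity like powers of a logarithm. Nevertheless the three ordinary
counterterms, determined in the vacuum, make it finite at all temperatures
in the stated range. The power decay is needed only for the
\emph{difference} between the thermal and the vacuum solution, and for this
difference it follows from the equations.

Two properties of the model are responsible. The symmetric kernel of the
3PI action removes the bare vertex from variations of the self energy, and
the marked graphs which remain are convergent. The triangle in the vertex
equation makes the effective coupling decrease, so the iteration contracts
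uniformly in the cutoff. Without the triangle the cutoff cannot be removed,
as Section \ref{sec:2PI} shows.

The result has limits. The prescription of \cite{Jakovac} is meant for any
resummation, whereas our proof uses the 3PI structure and asymptotic
freedom; it does not cover the four dimensional $\Phi^4$ model. It concerns
the truncated equations, not the unstable $\Phi^3$ path integral, and the
admissible coupling depends on the truncation. We worked in imaginary time
and at zero field. The continuation to real frequencies, the dependence on
a background field, and the extension to gauge theories remain open.

\appendix

\section{Proof of the power counting estimate}

We use a decomposition into momentum scales, in the manner of
\cite{Weinberg,RivasseauBook}.

\emph{The logarithms.} An unmarked vertex carries
$\vb_\kappa(\rho_q/\rho_\kappa)^6$. Its $q$ is at least that of each of its
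three lines, so it supplies a factor $(\rho_{q_e}/\rho_\kappa)^2$ to each
such line $e$. Every internal line has at least one unmarked end, and by
\eqref{hyp} it needs at most this factor. So every $\rho_q$ may be replaced
by $\rho_\kappa$.

A vertex graph has $2\ell+1$ vertices and $3\ell$ lines, and a self energy
graph has $2\ell$ vertices and $3\ell-1$ lines. Since
$\vb^2/\rho^3=(4\pi)^3\ab$, this gives the prefactors in \eqref{pc}. We now
measure momenta and $T$ in units of $\kappa$, and write $\ex k=1+|k|$.

Close the graph to the vacuum graph $H$ from which it came. For the
one-loop bubble, $H$ has two vertices joined by three lines. Let $F$ be the
set of lines with fixed momenta: the three lines at $u$, or the single line
$uu'$. Let $I$ be the set of the other lines. Put $\mu=\ex{k_e}^{-12/5}$
for a marked line $e$. For a marked vertex, let $\mu$ be the product of
$\ex{k_e}^{-4/5}$ over its three lines. We have to show, for
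$\eta\in\{0,\ep\}$, that
\begin{equation}
  \label{toshow}
  \int\mu\,\max_e\ex{k_e}^\eta\prod_{e\in I}\ex{k_e}^{-2}
  \lesssim(1+T)^\ell\,\omega\,\ex P^\eta .
\end{equation}

\emph{The scales.} Let $n_e\ge0$ be the largest integer such that $e$ lies
on a cycle of $H$ whose lines all have $\ex k\ge2^{n_e}$. We claim that
\begin{equation}
  \label{scales}
  2^{n_e}\le\ex{k_e}\lesssim2^{n_e}.
\end{equation}
If $\ex{k_e}\ge2^{n_e+1}$, then the other lines with $\ex k\ge2^{n_e+1}$ do
not connect the ends of $e$. So there is a cut which consists of $e$ and of
lines with $\ex k<2^{n_e+1}$. Momentum conservation across this cut gives
\eqref{scales}.

The sets $S_n=\{e:n_e\ge n\}$ are unions of cycles. Choose a spanning tree
of the internal graph which maximizes $\sum n_e$, and use the momenta of
the other lines of $I$ as loop momenta. The number of these with $n_e\ge n$
is the loop number $h(S_n\cap I)$. A ball of radius $R\ge1$ has measure
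$\lesssim(1+T)R^6$. So the region with given scales has measure
$\lesssim(1+T)^\ell\prod_{n\ge1}2^{6h(S_n\cap I)}$.

Dividing by the right hand side of \eqref{toshow}, this region contributes
$\lesssim\prod_{n=1}^{n_{\max}}2^{\Omega(S_n)}$, where
\begin{equation}
  \Omega(S)=\delta-\tfrac45r+\tau j+\eta\,\mathbf 1_{j=0},\qquad
  \delta=6h(S\cap I)-2|S\cap I|,\qquad j=|S\cap F| .
\end{equation}
Here $\tau=\frac45$ for the vertex type and $\tau=\frac25$ for the self
energy type. The number $r$ counts the lines of the marked vertex which lie
in $S$. For a marked line, $r=3$ if the line is in $S$, and $r=0$
otherwise. We have
\begin{equation}
  \delta=\sum(6-2N).
\end{equation}
The sum runs over the connected components of $S\cap I$, and $N$ is the
number of half-lines at the vertices of a component which do not belong to
it. If $S$ is a nonempty union of cycles, there is at least one component,
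and each has at least two vertices.

We show that every such $S$ satisfies
\begin{equation}
  \label{Omega}
  \Omega(S)\le0\quad\text{if }I\subset S\text{ and }j>0,\qquad
  \Omega(S)\le-\tfrac15\quad\text{otherwise}.
\end{equation}

\emph{Vertex type.} Here $j\in\{0,2,3\}$.

Suppose $I\subset S$. Then $\delta=0$. Each vertex of $H-u$ has at most one
line in $F$, so $r\ge2$, and $r=3$ if $j=3$. Thus $\Omega\le0$ for $j>0$,
and $\Omega\le-\frac85+\frac15$ for $j=0$.

Suppose $I\not\subset S$. A component which misses a vertex of $H-u$ has
$N\ge4$, by the definition of a skeleton. A component which contains all
these vertices lacks a line of $I$, so it has $N\ge5$. Hence
$\delta\le-2$. This gives $\Omega\le-2+\frac85$ if $j\le2$.

If $j=3$, each line at $u$ lies on a cycle in $S$. So the three neighbors
of $u$ belong to one component, and the lines of $F$ contribute $3$ to its
$N$. At least two more half-lines come from a missing line of $I$, or from
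the cut which separates the component together with $u$ from the other
vertices. So $\delta\le-4$ and $\Omega\le-4+\frac{12}5$.

\emph{Self energy type.} Here $j\in\{0,1\}$.

Suppose $I\subset S$. Then $\delta=2$ and $r=3$. So $\Omega=0$ for $j=1$,
and $\Omega\le-\frac25+\frac15$ for $j=0$.

Suppose $I\not\subset S$. A component containing all vertices lacks the
line $uu'$ and another line, so it has $N\ge4$. Any other component also
has $N\ge4$, unless it consists of all lines of $H$ not incident to one
vertex. That vertex must be $u$ or $u'$, because $uu'\notin I$. Apart from
this exception, $\delta\le-2$ and $\Omega\le-2+\frac25$.

The exception is the vertex subdivergence, with $\delta=0$. Then $j=0$,
because $uu'$ would lie on no cycle of $S$. A marked line is not incident
to $u$ or $u'$, and a marked vertex is different from both. So $r\ge2$ and
$\Omega\le-\frac85+\frac15$. This proves \eqref{Omega}.

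\emph{The sum over scales.} Let $n_F=\max_{e\in F}n_e$, and let $n_-$ be
the smallest of $n_F$ and the $n_e$ with $e\in I$. For $n\le n_-$ the first
alternative in \eqref{Omega} applies. For $n_-<n\le n_{\max}$ the second one
does. The product is therefore at most $2^{-J/5}$, where $J=n_{\max}-n_-$.

By \eqref{scales} the external momenta allow only a bounded number of
choices for the scales in $F$. All scales in $I$ lie within distance $J$ of
$n_F$. So the total is bounded by a constant times
$\sum_J(2J+1)^{|I|}2^{-J/5}<\infty$. This proves \eqref{toshow}, and with
it \eqref{pc}.

\end{document}
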